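# Log canonical centers, rigid singularities, and complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** By subadjunction, a minimal log canonical center on a smooth complex variety has singularities of klt type. In positive characteristic the analogous statement has a converse, due to Fedder and Schwede. We show that the converse fails in characteristic zero, even if the ambient variety may be chosen freely. Specifically, there are Gorenstein terminal singularities which are not log canonical centers of any log canonical pair on any smooth variety, in any codimension. We also prove that a smooth, simply connected $Y\subset\mathbb P^n$ of dimension at least two, with Picard group generated by $\mathcal O_Y(1)$, is an exceptional log canonical center with trivial different if and only if it is a complete intersection. As an application, we obtain singularities which are minimal centers of $F$-purity in all large characteristics, but never log canonical centers on a smooth variety.

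## 1. Introduction

Suppose that $X$ is a smooth complex variety, that $(X,\Delta)$ is log canonical (lc), and that $Y$ is a minimal lc center. Kawamata's subadjunction theorem provides, locally, a divisor $\Delta_Y$ such that $(Y,\Delta_Y)$ is klt; see [Kaw98] and [FG12, Theorem 7.2]. This paper concerns the converse. Given a klt singularity $Y$, is there a smooth variety $X\supseteq Y$ and an lc pair $(X,\Delta)$ having $Y$ as an lc center?

In positive characteristic the answer is yes. Building on Fedder's work [Fed83], Schwede proved that a normal Gorenstein quotient of an $F$-finite regular local ring is a center of $F$-purity of a pair on the regular ring, and that this pair has the same $F$-singularities as the quotient [Sch09, Theorem 5.5]. He pointed out that he knew no analog in characteristic zero except for complete intersections. For those it follows from the inversion of adjunction of Ein and Mustață [EM04]. Prelli studied the question for a fixed ambient variety [Pre15].

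If $Y$ has codimension $c$, the obvious candidate is the pair $(X,I_Y^c)$. When $Y$ is not a local complete intersection, adjunction for this pair has a correction term; see [Kwk08] and [EM09]. That leaves open the use of other valuations and of other embeddings. Our main result excludes all of them at once.

**Corollary 3.6.** *There is a Gorenstein terminal variety $Y$ with a point $0$ such that no neighborhood of $0$ is isomorphic to an lc center of an lc pair on a smooth variety.*

The obstruction comes from deformation theory. The cone $G$ over the Grassmannian $\mathrm{Gr}(2,5)$ is rigid. We show that adjunction from a smooth variety must therefore lose a definite amount at a singularity of type $G$. The ACC for log canonical thresholds [HMX14] enters only in dimensions at most seven, so this amount does not depend on the ambient dimension. We then construct varieties having so many singularities of type $G$ that they cannot absorb the loss.

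We also show that, for a natural class of projective varieties, complete intersections are the only case in which nothing is lost. An lc center is called *exceptional* if it is contained in the center of exactly one lc place.

**Theorem 4.3.** *Suppose that $Y\subsetneq\mathbb P^n$ is a smooth, simply connected projective variety with $\dim Y\ge2$ and $\operatorname{Pic}Y=\mathbb Z\cdot\mathcal O_Y(1)$. Then $Y$ is a complete intersection if and only if it is an exceptional lc center of a pair $(\mathbb P^n,\Delta)$ which is lc near $Y$ and satisfies $(K_{\mathbb P^n}+\Delta)|_Y\equiv K_Y$.*

## 2. Morphisms to the cone over a Grassmannian

Except in Section 5, all varieties are quasi-projective over $\mathbb C$. A *pair* $(X,\Delta)$ consists of a normal variety and an effective $\mathbb Q$-divisor such that $K_X+\Delta$ is $\mathbb Q$-Cartier. We write $a(P;X,\Delta)$ for the log discrepancy of a prime divisor $P$ over $X$, and omit $\Delta$ if it is zero. An *lc place* is a divisor with log discrepancy zero, and its image in $X$ is an *lc center*.

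For a nonzero ideal $\mathfrak b$, the triple $(X,\Delta,\mathfrak b^t)$ is lc if $a(P;X,\Delta)\ge t\operatorname{ord}_P\mathfrak b$ for all $P$. The supremum of such $t$ is $\operatorname{lct}(X,\Delta;\mathfrak b)$. See [KM98] and [Kol13] for other terminology.

Let $\mathbb G=\mathrm{Gr}(2,5)\subset\mathbb P^9$, a sixfold of degree $5$. Its affine cone is
$$G=\{\omega\in\textstyle\bigwedge^2\mathbb C^5 : \omega\wedge\omega=0\},$$
which is cut out by five quadratic Pfaffians. We denote the vertex by $o$ and its maximal ideal by $\mathfrak m$. We first collect some well known facts.

**Lemma 2.1.** *The variety $G$ is normal and Gorenstein of dimension $7$, and it is smooth away from $o$. Furthermore:*

1. *The blowup of $o$ is smooth, and its exceptional divisor $\mathbb G$ has log discrepancy $5$. In particular $\operatorname{lct}(G;\mathfrak m)=5$.*
2. *The completion of $\mathcal O_{G,o}$ is factorial, and the link of $o$ is simply connected.*
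3. *A linear subspace contained in $G$ has dimension at most $4$. Those of dimension $4$ have the form $e\wedge\mathbb C^5$.*
4. *Every deformation of the analytic germ $(G,o)$ is trivial.*

*Proof.* The blowup is the total space of $\mathcal O_{\mathbb G}(-1)$, and $\omega_{\mathbb G}=\mathcal O(-5)$. This gives (1).

Since $H^1(\mathbb G,\mathcal O(j))=0$ for $j>0$, the Picard group of the blowup of the completion injects into $\operatorname{Pic}\mathbb G$. It is therefore generated by the exceptional divisor, which proves factoriality. The link is a circle bundle with primitive Euler class over the simply connected manifold $\mathbb G$, so it is simply connected.

Part (3) is classical. Part (4) is due to Svanes [Sva75], and it also follows from the structure theorem of [BE77]. $\square$

The next two lemmas characterize $G$ by the threshold in (1).

**Lemma 2.2.** *Let $(R,\mathfrak n)$ be a complete local $\mathbb C$-algebra with residue field $\mathbb C$. Suppose that $\omega\in\bigwedge^2R^5$ satisfies $\omega\wedge\omega=0$, and that its ten entries generate an ideal $\mathfrak b\subseteq\mathfrak n$. Let $r$ be the dimension of the image of $\mathfrak b$ in $\mathfrak n/\mathfrak n^2$. Assume one of the following.*

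*(a) $R$ is regular, $\dim R\ge5$, and $r\ge4$.*

*(b) $R=S/(q)$, where $S$ is regular of dimension $7$ and $q$ has order $2$, and $r\ge5$.*

*Then $\mathfrak b$ is not $\mathfrak n$-primary.*

*Proof.* The linear part of $\omega$ maps the tangent space of $R$ onto an $r$-dimensional subspace $V\subseteq\bigwedge^2\mathbb C^5$. Given a decomposition $\mathbb C^5=U\oplus\mathbb Ce$, write
$$\omega=\omega'+e\wedge u,\qquad \omega'\in\textstyle\bigwedge^2U\otimes R,\quad u\in U\otimes R.$$
Then $\omega'\wedge\omega'=0$ and $\omega'\wedge u=0$.

In case (a) the Pfaffians vanish on $V$. By Lemma 2.1(3), we have $V=e\wedge U$ for a suitable decomposition. The four entries of $u$ are then part of a regular system of parameters. Exactness of the Koszul complex gives $\omega'=u\wedge u'$ for some $u'$. Thus $\mathfrak b$ is generated by the entries of $u$, and it has height $4$.

In case (b) the Pfaffians pull back to multiples of the leading form of $q$ on the tangent space. They do not all vanish on $V$, because $r\geq5$. Hence the elements $\alpha\wedge\alpha$, for $\alpha\in V$, span a line. This line is $\bigwedge^4U$ for a unique hyperplane $U$, and then $V\subseteq\bigwedge^2U$.

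Lift $\omega'$ to a skew $4\times4$ matrix $M$ over $S$. Its Pfaffian lies in $(q)$ and has order $2$, so we may assume that it equals $q$. Let $M^*$ be the Pfaffian adjugate, so that $MM^*=M^*M=q\cdot\mathrm{id}$. For a lift $\tilde u$ of $u$, the equation $\omega'\wedge u=0$ says that $M^*\tilde u=qw$ for some $w\in S^4$. Multiplying by $M$ gives $\tilde u=Mw$.

Therefore $R/\mathfrak b$ is the quotient of $S$ by the six entries of $M$. This ring has positive dimension. $\square$

**Lemma 2.3.** *Let $(T,B_T)$ be a pair with $T$ Cohen–Macaulay of positive dimension. Let $h:T\to G$ be a morphism with $h^{-1}(o)=\{z\}$, and set $\mathfrak b=\mathfrak m\mathcal O_T$. If $(T,B_T,\mathfrak b^5)$ is lc, then $z\notin\operatorname{Supp}B_T$, and $h$ is an analytic isomorphism at $z$.*

*Proof.* We may assume that $h$ is quasi-finite, so that $\dim T\le7$.

First suppose that $\dim T\le6$. Let $H_1,\dots,H_5$ be the pullbacks of five general hyperplanes through $o$. By Bertini's theorem on a log resolution, $(T,B_T+\sum H_i)$ is lc. We apply adjunction to these Cartier divisors one at a time. Each successive intersection, together with its different, is semi-log canonical [Kol23, Definition–Theorem 2.3].

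A semi-log canonical curve is at worst nodal. Its boundary avoids the nodes and has coefficients at most one. Since every $H_i$ passes through $z$, there are only two possibilities for the scheme $C=\bigcap H_i$:

- $\dim T=5$ and $C$ is a reduced point;
- $\dim T=6$ and $C$ is a curve which is smooth or nodal at $z$.

Let $r$ be as in Lemma 2.2, for $R=\widehat{\mathcal O}_{T,z}$. The embedding dimensions at $z$ satisfy
$$\operatorname{edim}T-\operatorname{edim}C\le\min(r,5).$$
If $T$ is smooth at $z$, then $r\ge4$ and we are in case (a) of that lemma. Otherwise $\dim T=6$, $\operatorname{edim}T=7$, $r\ge5$, and $C$ has a node. The equation of $T$ then has order $2$, and we are in case (b). Both cases contradict $h^{-1}(o)=\{z\}$.

So $\dim T=7$. Write $K_T=h^*K_G+\mathrm{Ram}$. The divisor $B_T+\mathrm{Ram}$ is effective and $\mathbb Q$-Cartier. Since $G$ is normal and $h$ is quasi-finite and dominant, there is a divisor $P$ over $T$, centered at $z$, such that $\operatorname{ord}_P$ restricts to $e\cdot\operatorname{ord}_{\mathbb G}$ for some $e\geq1$. The Hurwitz formula gives
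$$5e=5\operatorname{ord}_P\mathfrak b\le a(P;T,B_T)=5e-\operatorname{ord}_P(B_T+\mathrm{Ram}).$$
Hence both $B_T$ and $\mathrm{Ram}$ vanish near $z$.

By purity of the branch locus, the finite map of analytic germs $(T,z)\to(G,o)$ is unramified away from $o$. It has degree one by Lemma 2.1(2), so it is an isomorphism by normality. $\square$

We will also need the following standard use of depth.

**Lemma 2.4.** *Suppose that $(W,T)$ is plt, where $T$ is a $\mathbb Q$-Cartier prime divisor. For every $k\ge0$, the sheaf*
$$\mathcal Q_k=\mathcal O_W(-kT)/\mathcal O_W(-(k+1)T)$$
*is a reflexive $\mathcal O_T$-module of rank one. If $\operatorname{Diff}_T(0)$ vanishes near $z\in T$ and $\mathcal O_{T,z}$ is factorial, then $T$ is Cartier at $z$.*

*Proof.* The variety $W$ is klt and $T$ is normal. The sheaves $\mathcal O_W(-kT)$ are Cohen–Macaulay by [KM98, Corollary 5.25]. Thus $\mathcal Q_k$ is a maximal Cohen–Macaulay $\mathcal O_T$-module of rank one, which proves the first claim.

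For the second, choose $t\in\mathcal O_W(-T)_z$ which generates the free module $(\mathcal Q_1)_z$, and write $\operatorname{div}t=T+D$. Suppose that $z\in D$. Since $D$ is $\mathbb Q$-Cartier, $D\cap T$ contains a prime divisor of $T$ through $z$. The different vanishes along this divisor, so $W$ is regular at its generic point.

At that point $\mathcal O_W(-2T)=\mathcal O_W(-T)^2$. Nakayama's lemma then shows that $t$ generates $\mathcal O_W(-T)$ there, a contradiction. $\square$

**Theorem 2.5.** *There is a constant $\epsilon\in(0,1)$ with the following property. Let $(\widetilde X,E+B)$ be a $\mathbb Q$-factorial dlt pair of any dimension, with $E$ prime and $B$ reduced, such that $\widetilde X\setminus(E\cup B)$ is smooth. Let $h:E\to G$ be a nonconstant morphism whose image contains $o$. Then*
$$\operatorname{lct}(E,\operatorname{Diff}_E(B);\mathfrak m\mathcal O_E)\le5-\epsilon.$$

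*Proof.* We begin by choosing $\epsilon$. Consider thresholds $c=\operatorname{lct}(T,B_T;\mathfrak b)<5$, where $(T,B_T)$ is an affine lc pair of dimension at most $7$ with coefficients in $\{1-1/m:m\ge1\}\cup\{1\}$. If $H_1,\dots,H_5$ are defined by general linear combinations of generators of $\mathfrak b$, then
$$c/5=\operatorname{lct}(T,B_T;H_1+\dots+H_5).$$
In bounded dimension, and with coefficients in a set satisfying the descending chain condition, log canonical thresholds satisfy the ascending chain condition [HMX14, Theorem 1.1]. So there is an $\epsilon\in(0,1)$ such that every such $c$ is at most $5-\epsilon$.

Now suppose that the asserted inequality fails. Let $Z$ be an irreducible component of $h^{-1}(o)$. Cut $\widetilde X$ by $\dim Z$ general very ample divisors, and let $z$ be a point of $Z$ in the intersection. Let $W$ be a small affine neighborhood of $z$ in this intersection. Set $T=E\cap W$ and $B_T=\operatorname{Diff}_T(B|_W)$.

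By Bertini's theorem, the following hold:

- $(W,T)$ is plt, and both $T$ and $B|_W$ are $\mathbb Q$-Cartier;
- $W\setminus(T\cup B)$ is smooth;
- $\operatorname{lct}(T,B_T;\mathfrak m\mathcal O_T)>5-\epsilon$.

Furthermore, $z$ is the only point of $T$ over $o$, so $1\le\dim T\le7$. The coefficients of $B_T$ belong to the set above because $B$ is reduced. Our choice of $\epsilon$ now implies that $(T,B_T,(\mathfrak m\mathcal O_T)^5)$ is lc.

The variety $T$ is Cohen–Macaulay since $(W,T)$ is plt. By Lemma 2.3, we have $(T,z)\cong(G,o)$ and $B_T=0$ near $z$. Since $B|_W$ is $\mathbb Q$-Cartier, the second fact forces $z\notin B$. The ring $\mathcal O_{T,z}$ is factorial because its completion is. By Lemma 2.4, $T$ is defined near $z$ by one function $t$.

Thus $t:(W,z)\to(\mathbb C,0)$ is a deformation of $(G,o)$ whose total space is smooth away from the central fiber. This contradicts Lemma 2.1(4). $\square$

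We will apply the theorem in the following way. Suppose that $X$ is smooth, that $(X,\Delta)$ is lc, and that $E$ is an lc place. There is a projective $\mathbb Q$-factorial dlt modification $(\widetilde X,\widetilde\Delta)\to(X,\Delta)$ on which $E$ is a divisor and every exceptional divisor has coefficient one [Kol13, Section 1.4]. Write
$$\lfloor\widetilde\Delta\rfloor=E+B,\qquad \Delta_E=\operatorname{Diff}_E(\widetilde\Delta-E)\ge\operatorname{Diff}_E(B).\tag{2.1}$$
Since $X$ is smooth, the exceptional locus is a divisor. Hence $\widetilde X\setminus(E\cup B)$ is isomorphic to an open subset of $X$, and Theorem 2.5 applies.

**Corollary 2.6.** *Suppose that a neighborhood of $o\in G$ is an lc center of an lc pair $(X,\Delta)$ with $X$ smooth. Then*
$$\operatorname{lct}(X,\Delta;\mathfrak m_{X,o})\le\operatorname{lct}(G;\mathfrak m)-\epsilon.$$

*Proof.* Choose an lc place $E$ over this center. If $(X,\Delta,\mathfrak m_{X,o}^t)$ is lc, then so is $(E,\Delta_E,(\mathfrak m\mathcal O_E)^t)$, by adjunction. Hence $t\le5-\epsilon$. $\square$

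## 3. Terminal singularities which are not log canonical centers

We first recall the canonical bundle formula. Let $(E,\Delta_E)$ be an lc pair, and let $Y$ be normal and $\mathbb Q$-Gorenstein. Let $f:E\to Y$ be a projective morphism with $f_*\mathcal O_E=\mathcal O_Y$ and $K_E+\Delta_E\sim_{\mathbb Q}f^*K_Y$. For a prime divisor $P$ over $Y$, set
$$b(P)=\inf\left\{\frac{a(F;E,\Delta_E)}{e}\;:\;\operatorname{ord}_F|_{\mathbb C(Y)}=e\cdot\operatorname{ord}_P,\ e\geq 1\right\}\ge0,$$
where $F$ runs over prime divisors over $E$. Thus $1-b(P)$ is the coefficient of $P$ in the discriminant b-divisor of $f$.

**Theorem 3.1** ([Amb04], [FG14, Theorem 3.6]). *In this situation, there are a projective resolution $\mu:Y'\to Y$ and a $\mathbb Q$-divisor $D$ on $Y'$ such that $\mu_*D\ge0$, $-D$ is $\mu$-nef, and*
$$b(P)=a(P;Y)-\operatorname{ord}_PD$$
*for every prime divisor $P$ over $Y$. If $Y$ is projective, then $-D$ is nef.*

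To match this with the usual formulation, choose $Y'$ so that $\mathbf K+\mathbf B$ descends to it, and define $D$ by $K_{Y'}+\mathbf B_{Y'}=\mu^*K_Y+D$. Then $-D$ is the moduli part. The divisor $\mu_*D$ is the discriminant on $Y$, which is effective because $\Delta_E$ is.

The usual tie-breaking argument lets us arrange the hypothesis $f_*\mathcal O_E=\mathcal O_Y$.

**Lemma 3.2.** *Let $Y$ be an lc center of an lc pair $(X,\Delta)$ with $X$ smooth. Then there is an lc place $E$ with center $Y$ such that $\mathbb C(Y)$ is algebraically closed in $\mathbb C(E)$.*

*Proof.* Take a projective log resolution $\rho:X'\to X$ of $\Delta$ and $I_Y$. Let the $F_i$ be the exceptional divisors and the strict transforms of the components of $\Delta$. Shrinking around the generic point of $Y$, we may assume that $X$ is affine and that every $\rho(F_i)$ contains $Y$.

Choose a $\mathbb Q$-divisor $C=\sum c_iF_i$ with all $c_i>0$ and $-C$ ample. Add to $C$ a large multiple of the divisor defined by $I_Y\mathcal O_{X'}$, and then perturb the coefficients. In this way we arrange that, among those $F_i$ which are lc places, the ratio $\operatorname{ord}_{F_i}(\Delta)/c_i$ attains its minimum $\lambda$ at exactly one divisor $E$, and that $\rho(E)=Y$.

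Let $\Theta$ be the pushforward of a general effective $\mathbb Q$-divisor which is $\mathbb Q$-linearly equivalent to $-C$. The log discrepancy of $F_i$ with respect to $(1-s)\Delta+s\lambda\Theta$ is
$$a(F_i;X,\Delta)+s(\operatorname{ord}_{F_i}\Delta-\lambda c_i).$$
For small rational $s>0$, this vanishes for $E$ and is positive for every other $F_i$. By the connectedness theorem [KM98, Theorem 5.48], the fibers of $E\to Y$ are connected. Since $E$ is smooth, the lemma follows. $\square$

We now define our examples.

**Definition 3.3.** Fix integers $d\ge3$ and $N\ge5d$. Let $g:\mathbb A^N\to\bigwedge^2\mathbb C^5$ be given by ten general forms of degree $d$. We set $Y_{d,N}=g^{-1}(G)$ and $\Sigma=g^{-1}(o)$, and we write $\mathfrak p$ for the ideal of $\Sigma$ in $Y_{d,N}$.

In other words, $Y_{d,N}$ is defined by the Pfaffians of a general skew $5\times5$ matrix of forms of degree $d$.

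**Lemma 3.4.** *The cone $Y=Y_{d,N}$ is a normal Gorenstein variety of dimension $N-3$, with the following properties.*

1. *$\Sigma$ is integral of positive dimension, $g:Y\to G$ is smooth along $\Sigma\setminus\{0\}$, and $\mathfrak p^k/\mathfrak p^{k+1}\cong\mathbb C[G]_k\otimes\mathcal O_\Sigma$.*
2. *The exceptional divisor $P_0$ of the blowup of $0$ satisfies $a(P_0;Y)=N-5d$ and $\operatorname{ord}_{P_0}\mathfrak p=d$.*
3. *$Y$ is lc, and it is terminal if $N\ge5d+2$.*

*Proof.* The ten forms define a smooth connected complete intersection in $\mathbb P^{N-1}$. Hence $g$ is flat, and it is smooth along $\Sigma\setminus\{0\}$. This gives (1).

Pulling back the Pfaffian resolution of $\mathbb C[G]$ shows that $\mathbb C[Y]$ is Gorenstein, with canonical module $\mathbb C[Y](5d-N)$. Kleiman's transversality theorem, applied to the action of $GL_{10}$ on $\mathbb P^9$, shows that $Y\setminus\Sigma$ is smooth. So $Y$ is normal. By (1) and Lemma 2.1(1), both $Y\setminus\{0\}$ and $\overline Y=\operatorname{Proj}\mathbb C[Y]$ are terminal.

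The blowup of $0$ is the total space of $\mathcal O_{\overline Y}(-1)$, and $\omega_{\overline Y}=\mathcal O(5d-N)$. Parts (2) and (3) follow. $\square$

**Theorem 3.5.** *Let $\epsilon$ be the constant of Theorem 2.5, and suppose that*
$$0\le N-5d<\epsilon d/30.$$
*Then no neighborhood of $0\in Y_{d,N}$ is isomorphic to an lc center of an lc pair on a smooth variety.*

*Proof.* Suppose that a neighborhood $Y$ is an lc center of an lc pair $(X,\Delta)$ with $X$ smooth. We may assume that $X$ is affine, that $K_X+\Delta\sim_{\mathbb Q}0$, and that $K_Y\sim0$.

Choose $E$ as in Lemma 3.2, and form $(E,\Delta_E)$ as in (2.1). Since $Y$ is normal, Theorem 3.1 applies to $f:E\to Y$. Let $\mu:Y'\to Y$ and $D$ be as in that theorem, and fix $\delta$ with
$$(N-5d)/d<\delta<\epsilon/30.$$

We first bound $D$ by a single function. Since $b(P_0)\ge0$, Lemma 3.4(2) gives $\operatorname{ord}_{P_0}D\le N-5d<d\delta$. Choose an effective divisor $C$ on $Y'$ with $-C$ ample. Choose a rational number $s>0$ small enough that $\operatorname{ord}_{P_0}(D+sC)<d\delta$.

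Because $Y$ is affine, $-(D+sC)$ is ample. So $\mathcal O_{Y'}(-m(D+sC))$ is a globally generated line bundle for some $m>0$. Its sections are regular functions on $Y$, since $\mu_*(D+sC)\ge0$. A general section $\varphi$ satisfies
$$\operatorname{ord}_{P_0}\varphi<md\delta,\qquad m\operatorname{ord}_PD\le\operatorname{ord}_P\varphi\quad\text{for every }P.\tag{3.1}$$

Next we move away from the vertex. Let $k$ be maximal with $\varphi\in\mathfrak p^k$. Then $dk\le\operatorname{ord}_{P_0}\varphi$, so $k<m\delta$. By Lemma 3.4(1), there is a point $y\in(\Sigma\cap Y)\setminus\{0\}$ at which the class of $\varphi$ in $\mathfrak p^k/\mathfrak p^{k+1}$ specializes to a nonzero form $\varphi_y\in\mathbb C[G]_k$.

Let $\nu:Y_1\to Y$ be the blowup of $\mathfrak p$, with exceptional divisor $S$. Over a neighborhood of $y$, both $Y_1$ and $S$ are smooth and $K_{Y_1}=\nu^*K_Y+4S$. Write $\operatorname{div}(\nu^*\varphi)=kS+\Phi$.

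The restriction of $\Phi$ to $\nu^{-1}(y)=\mathbb G$ is the divisor of $\varphi_y$. This divisor has degree $5k$, and hence multiplicity at most $5k$ at every point. Therefore $\nu^*\varphi$ has multiplicity at most $6k$ along $\nu^{-1}(y)$. By semicontinuity and properness, the same bound holds over a small neighborhood $Y^\circ$ of $y$.

On a smooth variety, the order of a function along a divisorial valuation is at most its multiplicity at the center times the log discrepancy. So for every $P$ whose center meets $Y^\circ$, we have
$$\operatorname{ord}_P\varphi\le6k\,a(P;Y_1)\le6k\,a(P;Y).$$
Since $(Y_1,S)$ is lc over $Y^\circ$, we also have
$$a(P;Y)=a(P;Y_1)+4\operatorname{ord}_PS\ge5\operatorname{ord}_P\mathfrak p.$$
Combining these inequalities with (3.1), we obtain
$$b(P)=a(P;Y)-\operatorname{ord}_PD\ge(1-6\delta)\,a(P;Y)\ge(5-30\delta)\operatorname{ord}_P\mathfrak p.$$

Finally, let $F$ be a prime divisor over $f^{-1}(Y^\circ)$. The restriction of $\operatorname{ord}_F$ to $\mathbb C(Y)$ is either trivial or a positive multiple of one of these valuations $\operatorname{ord}_P$. In both cases,
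$$a(F;E,\Delta_E)\ge(5-30\delta)\operatorname{ord}_F(\mathfrak p\mathcal O_E).$$
Now $\mathfrak p\mathcal O_E$ is the pullback of $\mathfrak m$ under $g\circ f$, and $5-30\delta>5-\epsilon$. After shrinking $X$ around $y$, this contradicts Theorem 2.5. $\square$

**Corollary 3.6.** *There is a Gorenstein terminal variety $Y$ with a point $0$ such that no neighborhood of $0$ is isomorphic to an lc center of an lc pair on a smooth variety.*

*Proof.* Take $Y=Y_{d,5d+2}$ with $d>60/\epsilon$. $\square$

**Remark 3.7.** We have not computed $\epsilon$, so the degree $d$ in Corollary 3.6 is not explicit. When $N=5d$, however, the hypothesis of Theorem 3.5 holds regardless of $\epsilon$. Thus $Y_{3,15}$ is an explicit Gorenstein lc example, of dimension $12$.

**Remark 3.8.** Allowing real coefficients in $\Delta$ changes nothing. On a smooth variety, the divisors with a given support which are lc and have a given lc place form a rational polytope. If this polytope is nonempty, it contains a $\mathbb Q$-divisor.

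## 4. A characterization of complete intersections

We now turn to smooth projective centers for which subadjunction holds without a correction term. The main tool is Ambro's isotriviality theorem, in the following form.

**Theorem 4.1** ([Amb05, Proposition 4.4 and Theorem 4.7]). *Let $(E,\Delta_E)$ be a projective klt pair. Let $f:E\to Y$ be a surjective morphism with connected fibers onto a smooth projective variety, such that $K_E+\Delta_E\sim_{\mathbb Q}f^*K_Y$. Suppose that the discriminant on $Y$ is zero and that the moduli b-divisor is $\mathbb Q$-linearly trivial. Then, after a finite étale base change, $(E,\Delta_E)$ is isomorphic over $Y$ to a product $Y\times(F,\Delta_F)$.*

**Lemma 4.2.** *Let $Y\subset\mathbb P^n$ be a smooth, simply connected projective variety of codimension at least two, with $\operatorname{Pic}Y=\mathbb Z\cdot\mathcal O_Y(1)$. Suppose that $(\mathbb P^n,\Delta)$ is lc near $Y$, that $Y$ is an exceptional lc center with lc place $E$, and that $(K_{\mathbb P^n}+\Delta)|_Y\equiv K_Y$. Let $\mathfrak a_k$ be the ideal sheaf of functions with $\operatorname{ord}_E\ge k$.*

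*Then the $\mathfrak a_k$ are cofinal with the powers of $I_Y$. Moreover, there is an integer $\lambda>0$ such that each $\mathfrak a_k/\mathfrak a_{k+1}$ is a direct sum of copies of $\mathcal O_Y(-k\lambda)$.*

*Proof.* Let $U$ be a neighborhood of $Y$ on which the pair is lc. Apply [BCHM10, Corollary 1.4.3] to the klt pair $(U,(1-s)\Delta)$, for small $s>0$. This gives a projective birational morphism $\pi:W\to U$, with $W$ $\mathbb Q$-factorial, whose only exceptional divisor is $E$.

Since $U$ is smooth, $-E$ is $\pi$-ample and $\pi^{-1}(Y)=E$ as a set. The algebra $\bigoplus\mathfrak a_k=\bigoplus\pi_*\mathcal O_W(-kE)$ is therefore finitely generated. As $\mathfrak a_1=I_Y$, this proves the first claim.

Write $K_W+E+\widetilde\Delta=\pi^*(K_U+\Delta)$, and let $(E^\nu,\Delta_E)$ be the normalization of $E$ with its different. Because $Y$ is exceptional, $(W,E+\widetilde\Delta)$ is plt over the generic point of $Y$. So $f:E^\nu\to Y$ has connected fibers and klt generic fiber. We also have $K_{E^\nu}+\Delta_E\sim_{\mathbb Q}f^*K_Y$.

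Let $D$ be as in Theorem 3.1. The negativity lemma shows that $D\ge0$. Since $-D$ is nef on a projective variety, $D=0$. Thus the discriminant on $Y$ and the moduli part are trivial, and $b(P)=a(P;Y)>0$ for every $P$.

It follows that $(E^\nu,\Delta_E)$ is klt. By inversion of adjunction [Kol13, Theorem 4.9], $(W,E+\widetilde\Delta)$ is plt near $E$, and so $E$ is normal. Since $Y$ is simply connected, Theorem 4.1 gives
$$(E,\Delta_E)\cong Y\times(F,\Delta_F).$$

Consider the reflexive sheaves $\mathcal Q_k$ on $E$ given by Lemma 2.4. Relative Kawamata–Viehweg vanishing gives $R^1\pi_*\mathcal O_W(-(k+1)E)=0$. Hence $\mathfrak a_k/\mathfrak a_{k+1}=f_*\mathcal Q_k$. Since $H^1(Y,\mathcal O_Y)=0$, we have $\operatorname{Cl}(Y\times F)=\operatorname{Pic}Y\oplus\operatorname{Cl}F$. Therefore
$$\mathcal Q_k\cong\mathcal O_Y(-\lambda_k)\boxtimes\mathcal M_k$$
for some integer $\lambda_k$ and some reflexive sheaf $\mathcal M_k$ on $F$.

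Let $F^\circ$ be the smooth locus of $F\setminus\operatorname{Supp}\Delta_F$. The variety $W$ is regular at every codimension one point of $Y\times F^\circ$. So $\mathcal Q_k\cong\mathcal Q_1^{\otimes k}$ on $Y\times F^\circ$, and $\lambda_k=k\lambda$ with $\lambda=\lambda_1$.

It remains to see that $\lambda>0$. For $x\in F^\circ$, the restriction of $E$ to $Y\times\{x\}$ is numerically $\mathcal O_Y(\lambda)$. The divisor $\widetilde\Delta=\pi^*\Delta-\operatorname{ord}_E(\Delta)E$ is disjoint from $Y\times\{x\}$. Hence $\lambda\operatorname{ord}_E\Delta=\deg\Delta>0$. $\square$

**Theorem 4.3.** *Suppose that $Y\subsetneq\mathbb P^n$ is a smooth, simply connected projective variety with $\dim Y\ge2$ and $\operatorname{Pic}Y=\mathbb Z\cdot\mathcal O_Y(1)$. Then $Y$ is a complete intersection if and only if it is an exceptional lc center of a pair $(\mathbb P^n,\Delta)$ which is lc near $Y$ and satisfies $(K_{\mathbb P^n}+\Delta)|_Y\equiv K_Y$.*

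*Proof.* Let $c$ be the codimension of $Y$. The case $c=1$ is clear, so assume that $c\ge2$.

Suppose that $Y$ is defined by forms $f_1,\dots,f_c$ of degrees $d_1,\dots,d_c$. Choose a common multiple $m>\sum d_i$ of the degrees. Set
$$\mathfrak c=(f_1^{m/d_1},\dots,f_c^{m/d_c}),\qquad t=\frac{d_1+\dots+d_c}{m}<1.$$
Along $Y$ the $f_i$ are part of a system of local coordinates, so $\mathfrak c$ is locally a monomial ideal. For the monomial valuation with weights $w_i\geq0$, the log discrepancy of $\mathfrak c^t$ is
$$\sum w_i-\Big(\sum d_i\Big)\min_i\frac{w_i}{d_i}.$$
This is nonnegative, and it vanishes only when $(w_i)$ is proportional to $(d_i)$. So $\mathfrak c^t$ is lc with exactly one lc place. We may take $\Delta$ to be $t$ times the divisor of a general linear combination of the $f_i^{m/d_i}$. It has degree $\sum d_i$, as required.

Conversely, suppose that $\Delta$ exists, and use the notation of Lemma 4.2. Set
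$$V_k=H^0\big(Y,(\mathfrak a_k/\mathfrak a_{k+1})(k\lambda)\big),\qquad V=\bigoplus_{k\geq0}V_k.$$
Then $V$ is a graded ring with $V_0=\mathbb C$. Evaluation identifies $\mathfrak a_k/\mathfrak a_{k+1}$ with $V_k\otimes\mathcal O_Y(-k\lambda)$.

For $j>k$, the sheaf $(\mathfrak a_j/\mathfrak a_{j+1})(k\lambda)$ is a sum of negative line bundles. By Kodaira vanishing, it has no $H^0$ and no $H^1$. Thus every element of $V_k$ lifts uniquely to a section of $\mathfrak a_k(k\lambda)$ on the formal completion of $\mathbb P^n$ along $Y$.

Formal rational functions along a connected positive-dimensional subvariety of $\mathbb P^n$ are rational [HM68]. So our formal section is a rational section of $\mathcal O(k\lambda)$ which is regular along $Y$. It has no poles, since every hypersurface meets $Y$. Therefore
$$V_k=H^0(\mathbb P^n,\mathfrak a_k(k\lambda)),$$
and $V$ is a subring of the homogeneous coordinate ring of $\mathbb P^n$.

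Let $\widehat{\mathcal O}$ be the completed local ring of $\mathbb P^n$ at the generic point of $Y$. Choose a coefficient field $K\supseteq\mathbb C$. Dehomogenizing gives a ring homomorphism
$$\prod_{k\geq 0}\,(V_k\otimes_{\mathbb C}K)\longrightarrow\widehat{\mathcal O}.$$
It induces an isomorphism of associated graded rings, so it is an isomorphism. As $\widehat{\mathcal O}$ is regular of dimension $c$, we get $\dim V_+/V_+^2\le c$. Hence $V$ is generated by $c$ forms $s_1,\dots,s_c$ of positive degree.

These forms generate $I_Y$ modulo every $\mathfrak a_j$, and so they generate $I_Y$ near $Y$. Thus $Y$ is open and closed in the scheme $V(s_1,\dots,s_c)$. That scheme is connected because $c<n$, so it equals $Y$. $\square$

**Corollary 4.4.** *Let $Y\subset\mathbb P^g$ be a K3 surface of genus $g\ge6$ whose Picard group is generated by the hyperplane class. Then $Y$ is not an exceptional lc center of any lc pair $(\mathbb P^g,\Delta)$ with $K_{\mathbb P^g}+\Delta\equiv0$.*

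*Proof.* A complete intersection K3 surface has genus $3$, $4$ or $5$. $\square$

## 5. An application to centers of $F$-purity

Sharp $F$-purity [Sch08] and its centers are the positive characteristic counterparts of log canonicity and lc centers. We recall the extension theorem mentioned in the introduction, in the case that we need.

**Theorem 5.1** ([Sch09, Theorems 5.2 and 5.5]). *Let $S$ be a regular local ring essentially of finite type over a perfect field of characteristic $p>0$, and let $R=S/I$ be a normal Gorenstein domain. Then there is an effective $\mathbb Q$-divisor $\Delta_S$ on $\operatorname{Spec}S$ having $\operatorname{Spec}R$ as a center of sharp $F$-purity, with the following properties.*

1. *For an ideal $\mathfrak a\not\subseteq I$ and a real number $t>0$, the triple $(S,\Delta_S,\mathfrak a^t)$ is sharply $F$-pure if and only if $(R,(\mathfrak aR)^t)$ is.*
2. *The center $\operatorname{Spec}R$ is minimal if and only if $R$ is strongly $F$-regular.*

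Corollary 2.6 shows that the characteristic zero analog of (1) fails for $G$, in every embedding into a smooth variety. Our terminal examples show that even the existence of an lc pair with the given center can fail.

**Corollary 5.2.** *Let $Y=Y_{d,N}\subset\mathbb A^N$, where $N=5d+2$ and $d>60/\epsilon$. Choose a model of this embedding over a finitely generated subring of $\mathbb C$. For all closed points $s$ in a dense open subset of the base, the germ $(Y_s,0)$ is the minimal center of a sharply $F$-pure pair on $(\mathbb A^N_s,0)$. However, $(Y,0)$ is not an lc center of an lc pair on any smooth variety.*

*Proof.* The variety $Y$ is Gorenstein with rational singularities. By [Har98] and [MS97], its general closed fibers $Y_s$ are Gorenstein and $F$-rational, and hence strongly $F$-regular. Now apply Theorems 5.1 and 3.5. $\square$

Our proof of Theorem 2.5 uses the equations of $G$. Theorem 4.3 suggests that a more general statement may hold.

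**Question 5.3.** Let $(Y,y)$ be an isolated klt singularity with factorial completion and simply connected link. Suppose that $Y$ is an lc center of an lc pair $(X,\Delta)$ with $X$ smooth, and that $\operatorname{lct}(X,\Delta;\mathfrak m_{X,y})=\operatorname{lct}(Y;\mathfrak m_{Y,y})$. Must $Y$ be a complete intersection at $y$?
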